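\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}\ }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{Optimal Binary Polarization Kernels of Sizes 14, 15 and 16:\\ A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Presman, Shapira, Litsyn, Etzion and Vardy found the largest exponent of a binary
polarization kernel of size $14$, $15$ or $16$. Their proof of optimality is a computer
enumeration of linear programs. We give a short, self-contained proof that needs neither a
computer nor tables of codes. It uses the sphere-packing bound, Plotkin's averaging argument
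and one cubic polynomial. It also shows that the optimal partial distances are unique up to
order and that no linear kernel attains them. All three optimal kernels are obtained from a
single formula.
\end{abstract}

\section{Introduction}
Arikan's polar codes \cite{Arikan} reach the symmetric capacity of a binary memoryless channel
by iterating a $2\times2$ kernel. At length $N$, their error probability under successive
cancellation decoding is roughly $2^{-N^{1/2}}$ \cite{AT}. Korada \textit{et al.} \cite{Korada}
showed that for a larger linear kernel $g$ the number $1/2$ is replaced by an exponent $E(g)$,
which depends only on the partial distances of $g$. Mori and Tanaka \cite{MT} extended this to
non-linear kernels.

Presman \textit{et al.} \cite{PSL,PSLEV} built kernels of sizes $14$, $15$ and $16$ from code
decompositions containing the Nordstrom--Robinson code \cite{NR}, and proved them optimal. To
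each candidate sequence of partial distances they attach a linear program, made of Delsarte's
inequalities \cite{Delsarte} for all levels of the decomposition. The candidates are then
enumerated and tested by computer. Lin \textit{et al.} \cite{Lin} studied the maximum exponents
of linear and non-linear kernels of all sizes up to $16$. They supplied two further tests for a
candidate sequence, a parity condition and a Plotkin-type inequality. (For the contents of
\cite{Lin} we rely on the account of Trofimiuk \cite{Trof}, who combines these tests with code
tables and linear programming in a similar search.)

In this paper we prove the optimality theorem of \cite{PSLEV} without enumerating sequences. We
split the product of the partial distances into two factors. The first eleven distances either
take their target values or lose a factor of at least $3/2$. The remaining distances always gain
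a factor of less than $3/2$. So the first eleven distances of an optimal kernel are forced, and
they in turn force the others.

The individual tools are known, and we prove each in the form that we need.
Lemma~\ref{lem:order} is the reordering principle of \cite{Korada,PSLEV}. The parity step in
Lemma~\ref{lem:first} and inequality (\ref{eq:plotkin}) are Lemmas 4 and 5 of \cite{Lin}.
Appending input bits to codewords is Construction X \cite{SRC}, which \cite{PSLEV} applies to
non-binary kernels. Lemma~\ref{lem:cubic} is a classical property of the shortened
Nordstrom--Robinson codes, proved by Delsarte's method. Our kernels realize the chains of code
parameters in \cite{PSLEV} by means of Kerdock's quadratic forms \cite{Kerdock},
\cite[Ch.~15]{MS}. The contribution here is the two-factor argument, which makes the search
unnecessary. We know of no earlier proof that avoids such a search.

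Section~\ref{sec:prelim} contains the definitions and the statement of the theorem. The upper
bound is proved in Section~\ref{sec:upper}, and kernels that meet it are given in
Section~\ref{sec:kernels}.

\section{Preliminaries}\label{sec:prelim}
Vectors are written in bold, and $d_H$ is the Hamming distance. An $(n,k,d)$ code is a set of
$2^k$ binary words of length $n$ whose pairwise distances are at least $d$. We use three
elementary facts.
\begin{itemize}
\item \emph{Shortening and puncturing.} An $(n,k,d)$ code with $k\ge1$ and $d\ge2$ yields an
$(n-1,k-1,d)$ code and an $(n-1,k,d-1)$ code.
\item \emph{Sphere packing.} If an $(n,k,2e+1)$ code exists, then
$V(n,e):=\sum_{j=0}^e\binom nj\le2^{n-k}$.
\item \emph{Plotkin's average.} Two independent uniformly random words of a code of length $n$
have expected distance at most $n/2$, since they differ in each coordinate with probability at
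most $1/2$.
\end{itemize}

\begin{definition}
A kernel of size $\ell$ is a bijection $g:\{0,1\}^\ell\to\{0,1\}^\ell$, with inputs
${\bf u}=(u_0,\dots,u_{\ell-1})$. Its partial distances and its exponent are
\[
D_i=\min\big\{d_H(g({\bf u}),g({\bf v})) : {\bf u},{\bf v}\text{ first differ in position }i\big\},
\qquad
E(g)=\frac1\ell\log_\ell\prod_{i=0}^{\ell-1}D_i .
\]
The maximum of $E(g)$ over all kernels of size $\ell$ is denoted by $E_\ell$, and a kernel that
attains it is called optimal. A kernel is ordered if $D_0\le D_1\le\dots\le D_{\ell-1}$.
\end{definition}

The same target sequence serves for all three sizes:
\[
(D_0^*,\dots,D_{15}^*)=(1,2,2,2,2,4,4,4,6,6,6,\;8,8,8,8,16).
\]

\begin{theorem}\label{thm:main}
For $\ell\in\{14,15,16\}$ we have $E_\ell=\frac1\ell\log_\ell(D_0^*\cdots D_{\ell-1}^*)$, that is,
\[
E_{14}=\frac{\log_{14}(2^{22}3^3)}{14}\approx0.50194,\quad
E_{15}=\frac{\log_{15}(2^{25}3^3)}{15}\approx0.50773,\quad
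E_{16}=\frac{\log_{16}(2^{29}3^3)}{16}\approx0.52742.
\]
Every optimal kernel of size $\ell$ has the partial distances $D_0^*,\dots,D_{\ell-1}^*$ in some
order, and is non-linear.
\end{theorem}

\begin{lemma}\label{lem:order}
The input positions of an optimal kernel can be permuted so that it becomes an ordered kernel
with the same multiset of partial distances.
\end{lemma}
\begin{proof}
For ${\bf u}\ne{\bf v}$, the definition gives
$d_H(g({\bf u}),g({\bf v}))\ge\min\{D_i:u_i\ne v_i\}$. Hence, if we list the input positions in
non-decreasing order of $D_i$, the $j$th partial distance of the new kernel is at least the $j$th
term of the sorted sequence. By optimality, none of these inequalities is strict.
\end{proof}

For an ordered kernel, the set $\C_i=\{g({\bf u}):u_0=\dots=u_{i-1}=0\}$ is an
$(\ell,\ell-i,D_i)$ code. In particular $D_0=1$, because $\C_0$ is the whole space.

\section{An Upper Bound on the Optimal Exponent}\label{sec:upper}
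In this section $\ell\in\{14,15,16\}$ and $g$ is an ordered kernel of size $\ell$. Put
\[
A=D_0\cdots D_{10},\qquad B=D_{11}\cdots D_{\ell-1},
\]
and let $A^*$ and $B^*$ be the corresponding products of the $D_i^*$. Thus
$A^*=2\cdot2^3\cdot4^3\cdot6^3$, while $B^*=512$, $4096$, $16^4$ for $\ell=14$, $15$, $16$.

\begin{lemma}\label{lem:first}
Either $A\le\frac23A^*$, or the following all hold: $D_i=D_i^*$ for $i\le10$, the numbers
$D_1,\dots,D_{\ell-1}$ are even, and all distances in $\C_1$ are even.
\end{lemma}
\begin{proof}
There is no $(13,13-3e,2e+1)$ code for $e=1,2,3$. For $e=1,2$ this is sphere packing:
$V(13,1)=14>2^3$ and $V(13,2)=92>2^6$. For $e=3$ it is Plotkin's average:
$7\cdot\frac{15}{16}>\frac{13}2$. If $D_{3e}\ge2e+1$, shortening $\C_{3e}$ would give such a
code. If $D_{3e+1}\ge2e+2$, so would puncturing $\C_{3e+1}$ once and then shortening. Hence
$D_{3e}\le2e$ and $D_{3e+1}\le2e+1$. As $g$ is ordered, we have, entry by entry,
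\begin{equation}\label{eq:entries}
(D_0,\dots,D_{10})\le(1,\;2,\;\;2,2,3,\;\;4,4,5,\;\;6,6,7).
\end{equation}

\emph{Case $D_1=1$.} Let $e\in\{1,2\}$ and suppose that
$(D_{3e-1},D_{3e},D_{3e+1})=(2e,2e,2e+1)$. Append the two bits $u_{3e-1},u_{3e}$ to each word
$g({\bf u})$ of $\C_{3e-1}$. The result is an $(\ell+2,\ell-3e+1,2e+1)$ code, so
$V(\ell+2,e)\le2^{3e+1}$. This is false, since $V(16,1)=17>2^4$ and $V(16,2)=137>2^7$.
By (\ref{eq:entries}), therefore, either $D_{3e+1}\le2e$ or $D_{3e-1}\le2e-1$. In both cases
$D_{3e-1}D_{3e}D_{3e+1}\le(2e)^3$. Consequently
\[
A\le2^3\cdot4^3\cdot6\cdot6\cdot7=\tfrac7{12}A^*<\tfrac23A^*.
\]

\emph{Case $D_1=2$.} Inputs with the same $u_0$ have images at distance at least $2$. So $u_0$,
viewed as a function of the output word, changes whenever one output bit is flipped. It is
therefore the parity of the output, up to a constant. Thus inputs with the same $u_0$ have
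images at even distance, which gives both evenness claims. Now (\ref{eq:entries}) implies
$D_i\le D_i^*$ for $i\le10$. If one of these inequalities is strict, then
$D_i\le D_i^*-2\le\frac23D_i^*$, and so $A\le\frac23A^*$.
\end{proof}

We turn to the factor $B$. It is convenient to count from the end, so let $d_k=D_{\ell-k}$. Each
word of $\C_{\ell-r}$ has, for $1\le k\le r$, exactly $2^{k-1}$ companions in $\C_{\ell-r}$ whose
inputs first differ from its own in position $\ell-k$. Plotkin's average for this code gives
\begin{equation}\label{eq:plotkin}
\sigma_r:=\frac{d_1+2d_2+\dots+2^{r-1}d_r}{2^{r-1}}\le\ell,\qquad 1\le r\le\ell .
\end{equation}

\begin{lemma}\label{lem:last}
We always have $B<\frac32B^*$. If $\ell=16$ or $D_{11}\ge8$, then $B\le B^*$, with equality only
if $D_i=D_i^*$ for $11\le i<\ell$.
\end{lemma}
\begin{proof}
Since $d_1=\sigma_1$ and $2d_k=2\sigma_k-\sigma_{k-1}$ for $k\ge2$, we have for $r\ge2$
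\[
d_1+2d_2+2d_3+\dots+2d_r=(\sigma_2+\dots+\sigma_r)+\sigma_r\le r\ell .
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
d_1\cdots d_r\le\ell^r/2^{r-1},
\end{equation}
with equality only if $d_1=2d_2=\dots=2d_r=\ell$. For $\ell=16$, the case $r=5$ proves the lemma.

Let $\ell\in\{14,15\}$ and $r=\ell-11\in\{3,4\}$, so that $B=d_1\cdots d_r$ and $d_r=D_{11}$.
If $d_r\ge8$, then $\sigma_r\ge8(2^r-1)/2^{r-1}=\ell$, and (\ref{eq:plotkin}) forces
$d_1=\dots=d_r=8$. If $d_r\le7$, apply (\ref{eq:amgm}) to $d_1\cdots d_{r-1}$. This gives
$B\le7\cdot14^2/2<768$ for $\ell=14$, and $B\le7\cdot15^3/4<6144$ for $\ell=15$. In both cases
$B<\frac32B^*$.
\end{proof}

One more fact is needed for the sizes $14$ and $15$.

\begin{lemma}\label{lem:cubic}
Let $\ell\in\{14,15\}$. If all distances in an $(\ell,\ell-8,6)$ code are even, then none of them
exceeds $10$.
\end{lemma}
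\begin{proof}
Write the codewords as $\pm1$ vectors, and choose ${\bf x},{\bf x}'$ from the code independently
and uniformly. Let $d$ be their distance and $y=\ell-2d$ their inner product. By independence,
\[
\Ex\,y^j=\sum_{i_1,\dots,i_j}\big(\Ex\,x_{i_1}\cdots x_{i_j}\big)^2 .
\]
Thus $\Ex\,y\ge0$. Keeping only the terms with $i_1=i_2$, we also get $\Ex\,y^2\ge\ell$ and
$\Ex\,y^3\ge\ell\,\Ex\,y$. Put $s=16-\ell\in\{1,2\}$ and
\[
p=8(6-d)(8-d)(10-d)=(y+s)^3-16(y+s)=y^3+3sy^2+(3s^2-16)y+s^3-16s .
\]
The moment inequalities give
\[
\Ex\,p\ge(3s^2-s)\,\Ex\,y+s(s^2-3s+32)\ge30s .
\]
The event ${\bf x}={\bf x}'$ contributes $3840\cdot2^{s-8}=30s$ to $\Ex\,p$. Pairs at distance
$6$, $8$ or $10$ contribute nothing, and any pair at a larger distance would make a negative
contribution. Hence there is no such pair.
\end{proof}

\begin{proposition}\label{prop:upper}
If $AB\ge A^*B^*$, then $D_i=D_i^*$ for all $i<\ell$.
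\end{proposition}
\begin{proof}
Lemma~\ref{lem:last} gives $A>\frac23A^*$, so the second alternative of Lemma~\ref{lem:first}
holds. In particular $A=A^*$, and hence $B\ge B^*$. If $\ell=16$ or $D_{11}\ge8$,
Lemma~\ref{lem:last} completes the proof.

Otherwise $\ell\in\{14,15\}$ and, by evenness, $D_{11}=6$. Since $D_8=6$, Lemma~\ref{lem:cubic}
applies to $\C_8\subset\C_1$ and shows that $d_1\le10$. Recall that $d_1\ge d_2\ge\cdots$ are
even. There are three cases.
\begin{itemize}
\item If $\ell=14$, then $\sigma_2\le14$ reads $d_1+2d_2\le28$. So $d_2\le8$ and
$B\le10\cdot8\cdot6<512$.
\item If $\ell=15$ and $d_3\ge8$, then $\sigma_3\le15$ again gives $d_1+2d_2\le28$. So $d_2\le8$
and $B\le10\cdot8\cdot8\cdot6<4096$.
\item If $\ell=15$ and $d_3=6$, then $B\le10\cdot10\cdot6\cdot6<4096$.
\end{itemize}
Each case contradicts $B\ge B^*$.
\end{proof}

\section{Designing Kernels by Quadratic Forms}\label{sec:kernels}
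Polynomials in this section have coefficients in $\F$, and subscripts that range over $1,2,3$
are read cyclically. Define $f:\F^3\to\F^3$ by $f_i({\bf a})=a_i+a_{i+1}+a_{i+1}a_{i+2}$. For
${\bf u}\in\F^{16}$, write ${\bf b}=(u_5,u_6,u_7)$ and ${\bf a}=(u_8,u_9,u_{10})$, and let
\begin{align*}
P_{\bf u}({\bf z})={}&u_0z_0z_1z_2z_3+u_1z_1z_2z_3+u_2z_0z_2z_3+u_3z_0z_1z_3+u_4z_0z_1z_2\\
&+\sum_{i=1}^3\big(b_i+f_i({\bf a})\big)z_{i+1}z_{i+2}+\sum_{i=1}^3a_iz_0z_i
+u_{11}z_1+u_{12}z_2+u_{13}z_3+u_{14}z_0+u_{15}.
\end{align*}
Let $g_{16}({\bf u})$ be the list of values of $P_{\bf u}$ at the $16$ points of $\F^4$. To
obtain $g_{15}$, set $u_{15}=0$ and omit the point $(0,0,0,0)$. To obtain $g_{14}$, also set
$u_{14}=0$ and omit the point ${\bf z}=(1,0,0,0)$.

\begin{proposition}\label{prop:lower}
For $\ell\in\{14,15,16\}$, the map $g_\ell$ is a kernel with $D_i\ge D_i^*$ for all $i<\ell$.
\end{proposition}
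\begin{proof}
The polynomials used by $g_{15}$ and $g_{14}$ vanish at the omitted points, so it suffices to
prove the distance bounds for $g_{16}$. These bounds imply injectivity, and hence bijectivity.

Let ${\bf u},{\bf v}$ first differ in position $j$, and put $R=P_{\bf u}+P_{\bf v}$. We must show
that $R$ takes the value $1$ at least $D_j^*$ times. The coefficients of $P_{\bf u}$ determine
${\bf u}$, so $R$ is a non-zero multilinear polynomial. If its degree is $t$, it takes the value
$1$ at least $2^{4-t}$ times: choose a monomial of degree $t$, and note that it survives every
assignment to the other $4-t$ variables. We have $t\le3$, $2$, $1$, $0$ when $j\ge1$, $5$, $11$,
$15$, respectively. This proves the claim except for $j=8,9,10$.

For these three values, ${\bf u}$ and ${\bf v}$ have the same ${\bf b}$, and the part of $R$ of
degree at least $2$ is
\[
\sum_{i=1}^3\alpha_iz_0z_i+\sum_{i=1}^3\beta_iz_{i+1}z_{i+2},
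\qquad\boldsymbol\alpha\ne{\bf 0},\quad
\boldsymbol\beta=f({\bf a}+\boldsymbol\alpha)+f({\bf a}).
\]
Here $\beta_i=f_i(\boldsymbol\alpha)+a_{i+1}\alpha_{i+2}+a_{i+2}\alpha_{i+1}$. In the sum
$\sum_i\alpha_i\beta_i$ the terms involving ${\bf a}$ cancel in pairs, which leaves
\[
\sum_i\alpha_i\beta_i=\sum_i\alpha_i+\sum_i\alpha_i\alpha_{i+1}+\alpha_1\alpha_2\alpha_3
=1+\prod_i(1+\alpha_i)=1 .
\]
This sum is the Pfaffian of the alternating form
$\Omega({\bf z},{\bf h})=R({\bf z}+{\bf h})+R({\bf z})+R({\bf h})+R({\bf 0})$. So $\Omega$ is
non-degenerate, and over the integers
\[
\Big(\sum_{\bf z}(-1)^{R({\bf z})}\Big)^2
=\sum_{\bf h}(-1)^{R({\bf h})+R({\bf 0})}\sum_{\bf z}(-1)^{\Omega({\bf z},{\bf h})}=16 .
\]
Hence $R$ takes the value $1$ either $6$ or $10$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be optimal. By Lemma~\ref{lem:order} we may take it to be ordered.
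Proposition~\ref{prop:lower} shows that $AB\ge A^*B^*$, and Proposition~\ref{prop:upper} then
gives $D_i=D_i^*$ for all $i<\ell$. This determines $E_\ell$ and shows that $g_\ell$ is optimal.

Non-linearity follows from the standard residual code argument. Suppose that $g$ is linear, a
property that reordering preserves. Then $\C_8$ is a linear $(\ell,\ell-8,6)$ code containing a
word ${\bf c}$ of weight $D_8=6$. Let ${\bf w}\in\C_8\setminus\{{\bf 0},{\bf c}\}$. The words
${\bf w}$ and ${\bf w}+{\bf c}$ agree outside the support of ${\bf c}$, and one of them has at
most three ones inside it. So both have at least three ones outside it. Deleting the support of
${\bf c}$ thus leaves an $(\ell-6,\ell-9,3)$ code, which is impossible because
$V(\ell-6,1)\ge9>2^3$.
\end{proof}

\section{Summary and Conclusions}
We determined $E_{14}$, $E_{15}$ and $E_{16}$ by a direct argument, together with the partial
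distances of every optimal kernel. The proof is short because most competing sequences can be
discarded by rough estimates: any change in the first eleven distances costs more than the other
distances can repay. Of the linear programs in \cite{PSLEV}, only Plotkin's average and the cubic
of Lemma~\ref{lem:cubic} remain. The argument is specific to these three sizes. We have neither
used nor rederived the bounds that \cite{PSLEV} tabulates for other sizes and alphabets.

\begin{thebibliography}{99}
\bibitem{Arikan} E. Arikan, ``Channel polarization: A method for constructing capacity-achieving
codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55,
2009.
\bibitem{AT} E. Arikan and E. Telatar, ``On the rate of channel polarization,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2009.
\bibitem{Korada} S. B. Korada, E. \c{S}a\c{s}o\u{g}lu and R. Urbanke, ``Polar codes:
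Characterization of exponent, bounds, and constructions,'' \emph{IEEE Trans. Inf. Theory},
vol.~56, 2010.
\bibitem{MT} R. Mori and T. Tanaka, ``Channel polarization on $q$-ary discrete memoryless
channels by arbitrary kernels,'' arXiv:1001.2662, 2010.
\bibitem{PSL} N. Presman, O. Shapira and S. Litsyn, ``Binary polar code kernels from code
decompositions,'' arXiv:1101.0764, 2011.
\bibitem{PSLEV} N. Presman, O. Shapira, S. Litsyn, T. Etzion and A. Vardy, ``Binary polarization
kernels from code decompositions,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015;
arXiv:1410.8433.
\bibitem{NR} A. W. Nordstrom and J. P. Robinson, ``An optimum nonlinear code,'' \emph{Inform.
Control}, vol.~11, 1967.
\bibitem{Delsarte} P. Delsarte, ``An algebraic approach to the association schemes of coding
theory,'' \emph{Philips Res. Rep. Suppl.}, no.~10, 1973.
\bibitem{Lin} H.-P. Lin, S. Lin and K. A. S. Abdel-Ghaffar, ``Linear and nonlinear binary kernels
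of polar codes of small dimensions with maximum exponents,'' \emph{IEEE Trans. Inf. Theory},
vol.~61, 2015.
\bibitem{Trof} G. Trofimiuk, ``A search method for large polarization kernels,''
arXiv:2101.10269, 2021.
\bibitem{SRC} N. J. A. Sloane, S. M. Reddy and C.-L. Chen, ``New binary codes,'' \emph{IEEE
Trans. Inf. Theory}, vol.~18, 1972.
\bibitem{Kerdock} A. M. Kerdock, ``A class of low-rate nonlinear binary codes,'' \emph{Inform.
Control}, vol.~20, 1972.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}.
North-Holland, 1977.
\end{thebibliography}

\end{document}
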